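\documentclass[pre,aps,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Universality of the energy ratio and its breakdown in L\'evy-driven anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ratio $r$ of the instantaneous kinetic and potential energies of a damped oscillator in its stationary state. For a harmonic force and $\alpha$-stable noise, the density of $r$ has been found to decay as $r^{-3/2}$ for all $\alpha$. We determine the exact range of validity of this law for all symmetric L\'evy noises with a logarithmic moment, in single-well potentials that are parabolic at the bottom and grow as $|x|^n$, $n\geqslant2$. We prove that $\sqrt R\,\Prob(r>R)$ tends to twice the mean rate of passages through the potential minimum. This rate is finite if and only if the large jumps of the noise have a finite moment of order $1-2/n$. For stable noise, universality therefore breaks down at $\alpha=1-2/n$. Below this value $\Prob(r>R)$ decays as $R^{-\alpha/2-1/n}$, and at the threshold it decays as $R^{-1/2}\ln R$. Both anomalous prefactors are obtained explicitly for every damping. For the Duffing oscillator the transition occurs at $\alpha=1/2$.
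\end{abstract}

\maketitle

\section{Introduction\label{sec:introduction}}

A particle that moves in a potential well, loses energy by friction and regains it from a random force is the standard model of fluctuations around a stable state. For unit mass its displacement obeys the Langevin equation
\begin{equation}
\ddot x(t)=-\gamma\dot x(t)-V'(x(t))+\zeta(t),\qquad \gamma>0 .
\label{eq:langevin}
\end{equation}
The instantaneous partition of the energy $\E=\E_k+\E_p$ is measured by
\begin{equation}
r=\frac{\E_k}{\E_p}=\frac{v^2}{2V(x)},\qquad v=\dot x .
\end{equation}
For Gaussian white noise and a parabolic well, $\E_k$ and $\E_p$ are independent and equally distributed in the stationary state, and $r$ has the density $p(r)=1/[\pi(1+r)\sqrt r]$.

L\'evy noise drives the oscillator out of equilibrium. In a parabolic well, symmetric $\alpha$-stable noise produces a bivariate stable state in which $x$ and $v$ are dependent \cite{sokolov2011,zozor2011}. Dybiec, Gudowska-Nowak and Sokolov \cite{dybiec2017} showed that equipartition then fails, but found that $p(r)\propto r^{-3/2}$ for every $\alpha$. Their argument rests on the explicit stable law, from which the regularity of the phase-angle density is inferred. It leaves the prefactor unevaluated. For anharmonic wells no explicit stationary law is available. Stationary states and energy medians have been studied there by simulation \cite{capala2019,capala2020}, while the exact energy partitions of Ref.~\cite{mandrysz2020} concern frictionless motion or Gaussian noise.

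We approach the tail of $r$ through the zeros of $x(t)$. Mean crossing rates go back to Rice \cite{rice1945}. They have been studied for stable processes \cite{adler1997}, for smooth shot noise \cite{bierme2012}, and for piecewise smooth processes \cite{borovkov2012}. The windings of a free particle in phase space are known for Gaussian and stable forcing \cite{mckean1963,profeta2015}. These works do not cover a nonlinear force combined with an arbitrary, possibly infinite, rate of jumps.

Below we remove both the linearity and the stability assumed in Ref.~\cite{dybiec2017}. We identify the prefactor of the universal tail, give a necessary and sufficient condition for this tail to occur, and find the laws that replace it for heavy-tailed noise. The results are stated in Sec.~\ref{sec:model} and proved in the Appendices.

\section{Model and results\label{sec:model}}

The noise in Eq.~(\ref{eq:langevin}) is the formal derivative of a nonzero symmetric L\'evy process $L(t)$ \cite{sato1999},
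\begin{equation}
\langle e^{ikL(t)}\rangle=\exp\Big\{-t\Big[\frac{ak^2}{2}+\int(1-\cos ku)\,\Lambda(du)\Big]\Big\},
\qquad \int_{|u|>1}\ln|u|\,\Lambda(du)<\infty .
\label{eq:noise}
\end{equation}
Here $a\geqslant0$, and the symmetric measure $\Lambda(du)$ is the rate of velocity jumps of size $u$. This class contains Gaussian, Poissonian, stable and tempered stable noises and their sums. The potential is twice continuously differentiable and satisfies
\begin{equation}
V(0)=0,\quad V''(0)=1,\quad xV'(x)>0\ \ (x\ne0),\quad
V'(x)\sim\kappa|x|^{n-1}\sgn x\ \ (|x|\to\infty),
\label{eq:potential}
\end{equation}
with $\kappa>0$ and real $n\geqslant2$. The sign $\sim$ means that the quotient tends to one. The condition $V''(0)=1$ fixes the unit of time, and $V$ need not be even or convex. The Duffing potential $x^2/2+\kappa x^4/4$ has $n=4$.

Under these assumptions a stationary state exists, see Appendix~\ref{app:shells}. Probabilities $\Prob$ and averages $\langle\cdot\rangle$ refer to any stationary solution, defined for all real times.

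\subsection{Universal tail of the energy ratio}

Let $\nu$ be the mean number of zeros of $x(t)$ per unit time. For every noise (\ref{eq:noise}), every potential (\ref{eq:potential}) and every $\gamma>0$,
\begin{equation}
\lim_{R\to\infty}\sqrt R\;\Prob(r>R)=2\nu,\qquad 0<\nu\leqslant\infty ,
\label{eq:main}
\end{equation}
and
\begin{equation}
\nu<\infty\quad\mbox{if and only if}\quad\int_{|u|>1}|u|^{1-2/n}\,\Lambda(du)<\infty .
\label{eq:criterion}
\end{equation}
The proof is given in Appendix~\ref{app:universal} and uses the estimates of Appendices~\ref{app:shells}--\ref{app:passages}.

For finite $\nu$, Eq.~(\ref{eq:main}) is the integrated form of $p(r)\sim\nu r^{-3/2}$. The integral in Eq.~(\ref{eq:criterion}) is always finite for $n=2$. In asymptotically parabolic wells the law therefore holds for every noise (\ref{eq:noise}), including those without any power moment. If the noise has a finite mean, it holds in all the wells (\ref{eq:potential}).

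Both formulas have a simple interpretation. Near a zero $t_i$ of $x(t)$ one has $r\approx(t-t_i)^{-2}$, whatever the velocity. Each passage thus spends a time $2/\sqrt R$ above the level $R$. A large kick $u$ excites oscillations of frequency of order $|u|^{1-2/n}$, so the integral in Eq.~(\ref{eq:criterion}) counts the passages caused by large kicks. The delicate part of the proof concerns slow motion near $x=v=0$, where the noise may reverse the velocity arbitrarily often. This region turns out to impose no condition on the small jumps.

\subsection{Breakdown of universality}

Let $n>2$ and
\begin{equation}
\Lambda(|u|>s)\sim As^{-\alpha}\quad(s\to\infty),\qquad A>0,\quad 0<\alpha<2 .
\label{eq:heavy}
\end{equation}
Stable noise with $\langle e^{ikL(1)}\rangle=e^{-\sigma^\alpha|k|^\alpha}$ has $A=(2/\pi)\sigma^\alpha\Gamma(\alpha)\sin(\pi\alpha/2)$. With $B$ denoting Euler's beta function, put
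\begin{equation}
\beta=\alpha+\frac2n,\qquad
Q=\frac{(n+2)A}{4\gamma B(\frac12,\frac1n)}\Big(\frac{2\kappa}{n}\Big)^{1/n}.
\label{eq:Q}
\end{equation}
As derived in Appendix~\ref{app:anomalous}, for $R\to\infty$,
\begin{equation}
\Prob(r>R)\sim\left\{
\begin{array}{lcl}
2\nu\,R^{-1/2} & \mbox{for} & \alpha>1-2/n,\\[2mm]
2Q\,R^{-1/2}\ln R & \mbox{for} & \alpha=1-2/n,\\[2mm]
\displaystyle\frac{2Q}{\beta}\int_{-\infty}^{\infty}\frac{dx}{[2V(x)]^{\beta/2}}\;R^{-\alpha/2-1/n} & \mbox{for} & \alpha<1-2/n .
\end{array}\right.
\label{eq:three}
\end{equation}
In the last line $2/n<\beta<1$, so the integral converges at zero and at infinity. The damping is fixed and arbitrary, and both anomalous prefactors are exactly proportional to $1/\gamma$. The threshold does not depend on $\kappa$. An arbitrarily weak quartic term therefore destroys the universal tail when $\alpha\leqslant1/2$.

For comparison with the harmonic oscillator, Ref.~\cite{dybiec2017} also calculated the tail that $r$ would have if $x$ and $v$ were independent stable variables. In terms of $\Prob(r>R)$ it is $R^{-1/2}$, $R^{-1/2}\ln R$ and $R^{-\alpha/2}$ for $\alpha>1$, $\alpha=1$ and $\alpha<1$, respectively. These are the exponents of Eq.~(\ref{eq:three}) at $n\to\infty$. This agrees with the factorization of the stationary state in an infinite rectangular well \cite{capala2019}.

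\subsection{Prefactor for the harmonic oscillator}

In the setting of Ref.~\cite{dybiec2017}, where $V=x^2/2$ and the noise is $\alpha$-stable with $0<\alpha\leqslant2$, the rate $\nu$ reduces to quadratures. Let $G$ solve $\ddot G+\gamma\dot G+G=0$ with $G(0)=0$ and $\dot G(0)=1$, and let
\begin{equation}
F(y)=\int_0^\infty|G(t)+y\dot G(t)|^\alpha dt .
\end{equation}
Appendix~\ref{app:harmonic} shows that the density itself satisfies
\begin{equation}
p(r)\sim\frac{\nu}{r^{3/2}},\qquad
\nu=\frac{1}{\alpha\pi^2}\int_0^\infty\ln\frac{F(y)F(-y)}{F(0)^2}\,\frac{dy}{y^2}.
\label{eq:harmonic}
\end{equation}
Related logarithmic formulas count the real zeros of polynomials with stable coefficients \cite{logan1968}. For $\alpha=2$ one has $F(y)\propto1+y^2$, and Eq.~(\ref{eq:harmonic}) gives Rice's value $\nu=1/\pi$, in agreement with the Gaussian density of Sec.~\ref{sec:introduction}.

\section{Summary and conclusions\label{sec:summary}}

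The universal tail of the energy ratio requires neither a linear force nor a stable noise. It occurs exactly when the particle passes the potential minimum at a finite mean rate, and this rate determines its prefactor. Finiteness is decided by one moment of the jump measure, Eq.~(\ref{eq:criterion}). In a well that grows faster than a parabola, sufficiently heavy-tailed kicks make the rate infinite. The exponent then depends on both the noise and the well, Eq.~(\ref{eq:three}).

The general results concern the probability $\Prob(r>R)$. We have proved the corresponding pointwise asymptotics of the density only for the harmonic oscillator with stable noise. Asymmetric noise, minima with $V''(0)=0$, and wells with $n<2$ are not treated here.

\appendix

\section{Occupation of energy shells\label{app:shells}}

Throughout, $c$ and $C$ are positive constants that do not depend on the scales $s,\ell,\delta,R$ or on the index $j$. We write $f\asymp g$ for $cg\leqslant f\leqslant Cg$. By Eq.~(\ref{eq:potential}),
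\begin{equation}
V(x)\asymp xV'(x)\asymp x^2+|x|^n .
\label{eq:Vbounds}
\end{equation}
The activity of the noise on the velocity scale $s$ is measured by Pruitt's function \cite{pruitt1981}
\begin{equation}
h(s)=\frac{a}{s^2}+\int\min\Big(1,\frac{u^2}{s^2}\Big)\Lambda(du).
\end{equation}
It is continuous and nonincreasing, and $s^2h(s)$ is nondecreasing. Changing $s$ by a fixed factor thus changes $h$ by a bounded factor. The function $h$ is bounded exactly when $L$ is a compound Poisson process. Removing the jumps larger than $s$ and applying Kolmogorov's inequality to the rest gives
\begin{equation}
\Prob\Big(\sup_{0\leqslant t\leqslant\tau}|L(t)|>s\Big)\leqslant\tau h(s).
\label{eq:maximal}
\end{equation}
Summation under the integral, with Eq.~(\ref{eq:noise}), gives
\begin{equation}
\sum_{j\geqslant0}h(2^j)<\infty,\qquad
\sum_{j\geqslant0}2^{j(1-2/n)}h(2^j)<\infty\iff\int_{|u|>1}|u|^{1-2/n}\Lambda(du)<\infty .
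\label{eq:sums}
\end{equation}
With $\tilde v=v-L$ and $\tilde\E=1+\tilde v^2/2+V(x)$, every path obeys
\begin{equation}
|d\tilde\E/dt|=|LV'(x)-\gamma\tilde v(\tilde v+L)|\leqslant C(1+|L|)\tilde\E .
\label{eq:gronwall}
\end{equation}
Hence solutions exist for all times and depend continuously on the initial state. The generator is
\begin{equation}
\mathcal Lf=v\partial_xf-[\gamma v+V'(x)]\partial_vf+\mathcal Af,\qquad
|\mathcal Af|\leqslant Ch(s)\big(\sup|f|+s^2\sup|\partial_v^2f|\big),
\label{eq:generator}
\end{equation}
where $\mathcal A$ is the generator of $L$, acting on $v$. The bound holds for all $s>0$, by Taylor's formula and the symmetry of $\Lambda$. In a stationary state, $\langle\mathcal Lf\rangle=0$ for every $C^2$ function $f$ that is constant outside a compact set.

The existence of a stationary state follows from the usual Lyapunov argument. For small $\epsilon>0$, the function $U=1+\E+\epsilon xv\asymp1+\E$ obeys $(\mathcal L-\mathcal A)U\leqslant C-cU$. Also $|\partial_v\sqrt U|\leqslant C$ and $|\partial_v^2\ln U|\leqslant C/U$, so that
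\[
\mathcal A\ln U\leqslant\frac CU+2\int_{|u|>1}\ln\Big(1+\frac{C|u|}{\sqrt U}\Big)\Lambda(du)\to0\qquad(U\to\infty).
\]
Thus $\mathcal L\ln U$ is bounded above and is at most $-c$ outside a compact set. For a nonexplosive Feller process this implies an invariant probability measure \cite{meyn1993}.

We now show that
\begin{equation}
\Prob(s^2\leqslant\E\leqslant4s^2)\leqslant Ch(s).
\label{eq:shell}
\end{equation}
This is trivial for $s\leqslant1$, so let $s>1$. Let $\varphi$ be smooth, with $\varphi(0)=0$ and $\varphi'$ compactly supported in $(0,\infty)$. The choice $f=\varphi(\E/s^2)$ gives the energy balance
\begin{equation}
\gamma s^{-2}\langle v^2\varphi'(\E/s^2)\rangle=\langle\mathcal A\varphi(\E/s^2)\rangle,\qquad
|\mathcal A\varphi(\E/s^2)|\leqslant Ch(s).
\label{eq:balance}
\end{equation}
Taking $\varphi'\geqslant0$ with $\varphi'\geqslant1$ on $[\frac12,5]$, we get
\begin{equation}
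\langle v^2\,\mathbf 1\{s^2/2\leqslant\E\leqslant5s^2\}\rangle\leqslant Cs^2h(s).
\label{eq:kinetic}
\end{equation}
Next take a smooth $\chi\geqslant0$, equal to one on $[1,4]$ and supported in $[\frac12,5]$. For $f=xv\chi(\E/s^2)/s^2$ we again have $|\mathcal Af|\leqslant Ch(s)$, because $|x|,|v|\leqslant Cs$ on the support of $f$. Therefore
\[
\langle xV'\chi\rangle=\langle(v^2-\gamma xv)\chi-\gamma s^{-2}xv^3\chi'\rangle+O(s^2h(s)).
\]
Use $\gamma|xv|\leqslant xV'/2+Cv^2$, the bound $|xv|\leqslant Cs^2$ on the support, and Eq.~(\ref{eq:kinetic}). This gives $\langle xV'\chi\rangle\leqslant Cs^2h(s)$. Since $v^2+xV'\geqslant c\E$, Eq.~(\ref{eq:shell}) follows.

\section{Vicinity of the rest point\label{app:rest}}

Suppose that $h$ is unbounded. For large $j$ choose $\delta_j$ with $h(\delta_j)=2^j$, so that $\delta_j\downarrow0$. We prove that, for every fixed $M>0$,
\begin{equation}
\sum_j2^jb_j<\infty,\qquad b_j=\Prob\big(|x|\leqslant M2^{-j}\delta_j,\ |v|\leqslant1\big).
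\label{eq:boxes}
\end{equation}
The proof perturbs the jump times, a device used to establish the existence of densities in Refs.~\cite{carlen1990,nourdin2006,kulik2006}. Here all jumps are moved at once, each in the direction that increases the final position.

\emph{Monotonicity.} Replace $V'(x)$ by $V'(\pm1)$ for $\pm x>1$, so that the force has a global Lipschitz constant $K$. Fix $t_0\leqslant1$ with $t_0(\gamma+Kt_0)\leqslant1/3$. Consider the modified motion in a time window of length at most $t_0$, and let $x_*$ be its final position. With $t$ and $L$ measured from the start of the window,
\[
x(t)=x_0+(v_0+\gamma x_0)t+\int_0^t\big[L(t')-\gamma x(t')-(t-t')V'(x(t'))\big]dt' .
\]
Replace $L$ by $L+\Delta$, where $\Delta\geqslant0$ is integrable. The change $d(t)$ of the position satisfies $|d(t)-\int_0^t\Delta|\leqslant\frac13\sup|d|$. Hence $\sup|d|\leqslant\frac32\int\Delta$, and $x_*$ increases by at least $\frac12\int\Delta$.

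\emph{Spread of the final position.} Let $I$ be a subinterval of the window, of length $\ell$. Condition on the initial state and on the increments of $L$ outside $I$. Write $h=h(\delta)$ and $\epsilon=M\delta/h$. We claim that, uniformly in the conditioning,
\begin{equation}
\Prob(|x_*|\leqslant\epsilon)\leqslant Cq(\ell h),\qquad q(y)=\min(1,y^{-3/2}).
\label{eq:spread}
\end{equation}
We may assume that $\ell h$ is large. It suffices to construct $\Delta\geqslant0$, supported in $I$, with two properties:
\begin{enumerate}
\item[(i)] $\int\Delta>4\epsilon$, except with probability at most $e^{-c\ell h}$;
\item[(ii)] the relative entropy of the law of $L$ with respect to that of $L+\Delta$ is at most $C(\ell h)^{-3}$.
\end{enumerate}
Indeed, let $\hat x_*$ be the perturbed final position. Monotonicity and Pinsker's inequality then give
\[
\Prob(x_*\geqslant-\epsilon)\leqslant\Prob(\hat x_*>\epsilon)+e^{-c\ell h}
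\leqslant\Prob(x_*>\epsilon)+C(\ell h)^{-3/2},
\]
which is Eq.~(\ref{eq:spread}).

If $a/\delta^2\geqslant h/2$, let $\Delta$ be the tent function on $I$ with slopes $\pm20\epsilon/\ell^2$. Its integral is $5\epsilon$. By the Cameron--Martin formula the entropy is at most $200\epsilon^2/(a\ell^3)\leqslant C(\ell h)^{-3}$.

Otherwise put $\omega(u)=\min(1,|u|/\delta)\sgn u$, so that $h/2\leqslant\int\omega^2d\Lambda\leqslant h$. Identify $I$ with $[0,\ell]$ and move each jump of size $u$ from its time $t\in I$ to
\[
\hat t=\ell\,(t/\ell)^{\exp[\theta\omega(u)]},\qquad\theta=C_1(\ell h)^{-2}\leqslant1 .
\]
Positive jumps are advanced and negative ones are delayed. Each jump therefore adds $|u|$ to the path between the times $t$ and $\hat t$. The sum $\Delta$ of these additions is nonnegative and supported in $I$. It is integrable because $\int_{|u|\leqslant1}|u\omega|\,d\Lambda<\infty$. No compensating drift arises, since $\Lambda$ is symmetric.

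The moved jumps form a Poisson process of intensity $k(t/\ell)^{k-1}dt\,\Lambda(du)$, where $k=e^{-\theta\omega(u)}$. The relative entropy of the original Poisson process with respect to this one is
\[
\ell\int(k-1-\ln k)\,d\Lambda\leqslant\ell\theta^2\int\omega^2d\Lambda\leqslant C_1^2(\ell h)^{-3},
\]
which proves (ii). For jumps in the middle third of $I$ we have $|\hat t-t|\geqslant c\ell\theta|\omega|$. Since $|u|\geqslant\delta|\omega|$, it follows that $\int\Delta\geqslant c\ell\theta\delta Z$, where $Z$ is the sum of $\omega^2$ over these jumps. Moreover,
\[
\langle e^{-Z}\rangle=\exp\Big[-\frac\ell3\int(1-e^{-\omega^2})\,d\Lambda\Big]\leqslant\exp\Big[-(1-e^{-1})\frac{\ell h}{6}\Big].
\]
Thus $Z\geqslant\ell h/12$, except with probability at most $e^{-c\ell h}$. In that case $\int\Delta\geqslant cC_1\delta/h$, and a sufficiently large $C_1$ gives (i).

\emph{Return to the original force.} Take $\delta=\delta_j$, with $j$ so large that $\epsilon\leqslant1/2$. Suppose that $|x(0)|\leqslant\epsilon$ and $|v(0)|\leqslant1$. Let $[-S,0]$ be the longest interval ending at zero on which $|x|\leqslant1$. In any window inside this interval the original and modified motions coincide. By Eq.~(\ref{eq:spread}), the case $S\geqslant t_0$ contributes at most $Cq(2^jt_0)$ to $b_j$.

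Otherwise $2\ell\leqslant S<4\ell$ for some $\ell\in\{t_0/4,t_0/8,\dots\}$. The particle covers a distance of at least $1/2$, so $|v(t)|\geqslant1/(8\ell)$ for some $t\in[-S,0]$. The equation of motion gives $L(0)-L(t)=-v(t)+O(1)$. If $t_0$ is chosen small enough, then $|L(0)-L(t)|\geqslant1/(16\ell)$. On one of the four quarters of $[-4\ell,0]$ the noise therefore departs from its value at the left endpoint by more than $1/(100\ell)$. By Eq.~(\ref{eq:maximal}), this has probability at most $C\ell h(1/\ell)$ for each quarter.

For each choice of that quarter, apply Eq.~(\ref{eq:spread}) in the window $[-2\ell,0]$, taking for $I$ a different quarter inside this window. The large departure depends only on increments outside $I$, so the two bounds multiply:
\begin{equation}
b_j\leqslant Cq(2^jt_0)+C\sum_\ell\ell\,h(1/\ell)\,q(2^j\ell).
\end{equation}
The sum $\sum_j2^j\ell\,q(2^j\ell)$ is bounded uniformly in $\ell$, and $\sum_\ell h(1/\ell)<\infty$ by Eq.~(\ref{eq:sums}). This proves Eq.~(\ref{eq:boxes}).

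\section{Passages through the minimum\label{app:passages}}

Put $\Omega(s)=1+h(s)+s^{1-2/n}$ and fix $0<\eta\leqslant1/2$. There is a constant $c_\eta\in(0,1]$ with the following property. If $\tau=c_\eta/\Omega(s)$, then for any initial state with $|v(0)|\leqslant2s$ and $|x(0)|\leqslant s\tau$,
\begin{equation}
\sup_{0\leqslant t\leqslant\tau}|v(t)-v(0)|\leqslant\eta s\quad\mbox{with probability at least }1-\eta .
\label{eq:steady}
\end{equation}
Indeed, until the inequality first fails we have $|v|\leqslant3s$ and $|x|\leqslant4s\tau$. Friction and the potential force then change $v$ by at most $Cs(\tau+\tau^2+\tau^ns^{n-2})\leqslant Cc_\eta s$. This is less than $\eta s/2$ for small $c_\eta$. The noise exceeds $\eta s/2$ with probability at most $\tau h(\eta s/2)\leqslant4c_\eta/\eta^2$, which can be made smaller than $\eta$.

Let $y\leqslant\tau$. Call a time $t$ \emph{good} if $s<|v(t)|\leqslant2s$, $|x(t)|\leqslant sy$, and $v$ stays within $\eta s$ of $v(t)$ during $[t,t+\tau]$. During this period the particle moves in one direction with speed at least $s/2$. Two good times at most $\tau$ apart are therefore at most $4y$ apart. Consequently,
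\begin{equation}
\mbox{the good times in any interval of length $\tau$ have measure at most $4y$.}
\label{eq:good}
\end{equation}
Now take $\eta=1/2$ and write $\tau_s$ for $\tau$. If $[0,\tau_s]$ contains a good time, then the state at time $\tau_s$ lies in
\[
\mathcal B_s=\{s/2\leqslant|v|\leqslant3s,\ |x|\leqslant4s\tau_s\}.
\]
Average the measure of the good times in $[0,\tau_s]$. Stationarity, the Markov property and Eqs.~(\ref{eq:steady}) and (\ref{eq:good}) give
\begin{equation}
\Prob(s<|v|\leqslant2s,\ |x|\leqslant sy)\leqslant\frac{8y}{\tau_s}\Prob(\mathcal B_s),\qquad y\leqslant\tau_s .
\label{eq:passage}
\end{equation}
By Eq.~(\ref{eq:Vbounds}), the conditions $r>R$ and $|v|\leqslant2s$ imply $|x|\leqslant sy$ both for $y=CR^{-1/2}$ and for $y=Cs^{2/n-1}R^{-1/n}$.

\emph{Large velocities.} For $s\geqslant1$ we have $\tau_s\asymp s^{2/n-1}$ and $\E\asymp s^2$ on $\mathcal B_s$. Hence $\Prob(\mathcal B_s)\leqslant Ch(s)$ by Eq.~(\ref{eq:shell}), and
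\begin{equation}
\Prob(r>R,\ s<|v|\leqslant2s)\leqslant Ch(s)\min\big(s^{1-2/n}R^{-1/2},\,R^{-1/n}\big),\qquad s,R\geqslant1 .
\label{eq:large}
\end{equation}
When $y>\tau_s$ this bound follows directly from Eq.~(\ref{eq:shell}), because $r>1$ implies $\E\asymp v^2$.

\emph{Small velocities.} Let $s$ run through $1/4,1/8,\dots$. Then $\sum_s\Omega(s)\Prob(\mathcal B_s)<\infty$. For bounded $h$ this holds because each point belongs to at most three of the sets $\mathcal B_s$. For unbounded $h$, group the terms with $\delta_{j+1}<s\leqslant\delta_j$. They have $\Omega(s)\asymp2^j$, and their sets $\mathcal B_s$ lie in the box of Eq.~(\ref{eq:boxes}), with a fixed $M$. Each group thus contributes at most $C2^jb_j$, which is summable.

Apply Eq.~(\ref{eq:passage}) with $y=CR^{-1/2}$ whenever $y\leqslant\tau_s$. For large $R$ the remaining values of $s$ have $h(s)\geqslant c\sqrt R$. They occur only for unbounded $h$, and they satisfy $s\leqslant\delta_j$ for some $j$ with $2^j\asymp\sqrt R$. Together they contribute at most $b_j=o(R^{-1/2})$, again with a fixed $M$. We conclude that
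\begin{equation}
\lim_{\delta\to0}\limsup_{R\to\infty}\sqrt R\,\Prob(r>R,\ |v|\leqslant\delta)=0,\qquad
\Prob(r>R,\ |v|\leqslant s_0)=O(R^{-1/2}),
\label{eq:small}
\end{equation}
where the second statement holds for each fixed $s_0$.

\section{Universal tail and crossing rate\label{app:universal}}

\emph{All zeros are simple.} The derivative of an absolutely continuous function vanishes almost everywhere on its zero set. The times with $x=0$ and $v\ne0$ therefore have Lebesgue measure zero. We also use the compensation formula: almost surely, no jump of $L$ falls in a predictable set of times of measure zero.

Almost surely the state $(0,0)$ is never visited. For compound Poisson noise, this rest point can be reached only by a jump from a state with $x=0$ and $v\ne0$. Such jumps do not occur. For unbounded $h$, apply Eq.~(\ref{eq:steady}) with $s=\delta_j$ at the first visit after time zero. With probability at least $1/2$, the motion then stays in the box of Eq.~(\ref{eq:boxes}), with $M=1$, for a time $c2^{-j}$. The mean time spent in this box during $[0,2]$ is $2b_j$. A visit during $[0,1]$ thus has probability at most $C2^jb_j$, which tends to zero.

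It follows that $x\ne0$ at almost every time, and so no jump occurs at a zero of $x$. At every zero, $v$ is continuous and nonzero. The zeros are therefore isolated. Their number $N$ in $[0,1]$ is almost surely finite, and $\nu=\langle N\rangle$.

\emph{The limit.} Near a zero $t_i$ we have $r(t)\sim(t-t_i)^{-2}$, and $r$ is bounded on the rest of $[0,1]$. Almost surely the endpoints are not zeros. Hence
\begin{equation}
\sqrt R\int_0^1\mathbf 1\{r(t)>R\}\,dt\to2N\quad\mbox{almost surely.}
\label{eq:pathwise}
\end{equation}
Fatou's lemma gives
\begin{equation}
\liminf_{R\to\infty}\sqrt R\,\Prob(r>R)\geqslant2\nu .
\label{eq:fatou}
\end{equation}

Suppose that the integral in Eq.~(\ref{eq:criterion}) is finite. By Eqs.~(\ref{eq:sums}), (\ref{eq:large}) and (\ref{eq:small}), $\sqrt R\,\Prob(r>R)$ is bounded, so $\nu<\infty$. The same equations show that the velocities outside $2^{-J}<|v|\leqslant2^J$ contribute an amount to its upper limit that vanishes as $J\to\infty$.

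Fix $J$ and $\eta$. On the left of Eq.~(\ref{eq:pathwise}), keep only the times that are good for one of the dyadic scales in this range, with $y=CR^{-1/2}$. By Eq.~(\ref{eq:good}), the resulting variable is bounded by a constant independent of $R$, for large $R$. Its upper limit is at most $2N$. The reverse Fatou lemma and Eq.~(\ref{eq:steady}) give
\[
(1-\eta)\limsup_{R\to\infty}\sqrt R\,\Prob(r>R,\ 2^{-J}<|v|\leqslant2^J)\leqslant2\nu .
\]
Letting $\eta\to0$ and $J\to\infty$ proves the limit in Eq.~(\ref{eq:main}) in this case.

\emph{Divergence.} Suppose that the integral in Eq.~(\ref{eq:criterion}) is infinite, which requires $n>2$. Choose $M$ such that, with probability at least $1/2$, both $\E(0)\leqslant M$ and the noise without its jumps $|u|>1$ is bounded by $M$ on $[0,2]$. Independently, with probability $c\Lambda(du)$, there is exactly one jump with $|u|>1$ in $[0,2]$, it occurs in $[0,1]$, and its size lies in $du$. By Eq.~(\ref{eq:gronwall}) the state before this jump is bounded. For large $s=|u|$ the same equation gives $\tilde\E\asymp s^2$ for a unit of time after it, with $L$ now measured from just after the jump.

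Introduce $X=x/s^{2/n}$, $W=\tilde v/s$ and the time $s^{1-2/n}t$. Up to terms that vanish uniformly as $s\to\infty$, the equations of motion become Hamilton's equations for
\begin{equation}
H=\frac{W^2}{2}+\frac{\kappa|X|^n}{n},
\label{eq:H}
\end{equation}
and the motion stays in a region $c\leqslant H\leqslant C$. Every Hamiltonian orbit in this region reaches both $X>c'$ and $X<-c'$ within a fixed time, for some $c'>0$. By Gronwall's inequality, for large $s$ the actual motion has a zero in each rescaled time interval of that length. There are thus at least $c|u|^{1-2/n}$ zeros in $[0,2]$. Integration over $\Lambda(du)$ gives $\nu=\infty$, and the limit in Eq.~(\ref{eq:main}) is infinite by Eq.~(\ref{eq:fatou}).

\emph{Positivity.} If $\nu=0$, then $x(t)$ keeps the sign $\varsigma$ of $x(0)$ forever. Integrating Eq.~(\ref{eq:langevin}) gives
\[
\varsigma L(t)=\int_0^t|V'(x(t'))|\,dt'+\varsigma\,[v+\gamma x]_0^t .
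\]
The last term is bounded in probability. The integrand is stationary and positive, so by the ergodic theorem the integral tends to infinity almost surely. But $\varsigma$ is independent of $L(t)$, and so $\varsigma L(t)$ is symmetric. This contradiction completes the proof of Eqs.~(\ref{eq:main}) and (\ref{eq:criterion}).

\section{Anomalous tails\label{app:anomalous}}

Assume $n>2$ and Eq.~(\ref{eq:heavy}), so that $h(s)\leqslant Cs^{-\alpha}$ for $s\geqslant1$. The first line of Eq.~(\ref{eq:three}) has already been proved. The other two require the distribution of fast particles at bounded positions. We first average over the fast oscillations, as is done for Gaussian forcing in Ref.~\cite{mallick2003}, and then refine the result in $x$.

\emph{Averaging.} Let $\mu_s$ be $s^\alpha$ times the law of $(X,W)=(x/s^{2/n},v/s)$. By Eq.~(\ref{eq:shell}), these measures stay bounded as $s\to\infty$ on compact sets that avoid the origin. Let $\mu$ be any vague limit point in the punctured plane.

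Take a smooth $f(X,W)$ with compact support there, and multiply $\langle\mathcal Lf\rangle=0$ by $s^{\alpha-1+2/n}$. The friction and noise terms are then $O(s^{2/n-1})$. In the limit,
\[
\int\big(W\partial_Xf-\kappa|X|^{n-1}\sgn X\,\partial_Wf\big)\,d\mu=0 .
\]
The vector field is $C^1$, so $\mu$ is invariant under the flow of Eq.~(\ref{eq:H}). Each level of $H$ is a single periodic orbit. Hence $\mu$ is uniform in time along each orbit and is determined by its energy marginal $m(dH)$. The period and the orbit average of $W^2$ are (see, e.g., Ref.~\cite{mandrysz2020})
\[
T(H)=\frac4nB\big(\tfrac12,\tfrac1n\big)\Big(\frac{n}{2\kappa}\Big)^{1/n}(2H)^{1/n-1/2},\qquad
\overline{W^2}=\frac{2nH}{n+2}.
\]
For fixed $(x,v)$ and large $s$, the function $\varphi(\E/s^2)$ in Eq.~(\ref{eq:balance}) vanishes near $(x,v)$, and
\[
s^\alpha\mathcal A\varphi(\E/s^2)=s^\alpha\int\varphi'(H)\,\Lambda\big\{u:V(x)+\tfrac12(v+u)^2>Hs^2\big\}\,dH
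\to A\int\varphi'(H)(2H)^{-\alpha/2}dH .
\]
The left side is uniformly bounded, so its average has the same limit. The energy balance (\ref{eq:balance}) becomes $\gamma\overline{W^2}\,m(dH)=A(2H)^{-\alpha/2}dH$. This determines $\mu$ uniquely. The area element is $dH\,dt$, so division by $T(H)$ gives
\begin{equation}
\mu_s\to Q\,(2H)^{-(1+\beta)/2}\,dX\,dW\quad\mbox{vaguely,}
\label{eq:vague}
\end{equation}
with $Q$ and $\beta$ as in Eq.~(\ref{eq:Q}).

\emph{Local form.} Equation~(\ref{eq:vague}) resolves positions only on the scale $s^{2/n}$. Fix a smooth $\psi$ with compact support away from zero, and define the measure
\[
\rho_s(dz)=s^\beta\langle\psi(v/s)\,\mathbf 1\{x\in dz\}\rangle .
\]
We claim that $\rho_s$ has a density such that, uniformly for bounded $z$,
\begin{equation}
\frac{d\rho_s}{dz}\to Q\int\psi(W)|W|^{-1-\beta}dW\qquad(s\to\infty).
\label{eq:local}
\end{equation}
Let $0<\eta<1$, let $g$ be smooth and supported in $|x|<\eta s^{2/n}$, and put $\phi(W)=\psi(W)/W$. Stationarity with $f=g(x)\phi(v/s)$ reads
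\[
s\langle g'(x)\psi(v/s)\rangle=\Big\langle g(x)\Big[\frac{\gamma v+V'(x)}{s}\,\phi'(v/s)-\mathcal A\phi(v/s)\Big]\Big\rangle .
\]
On the support of $g\phi'$ we have $\E\asymp s^2$ and $|\gamma v+V'|/s\leqslant C(1+\eta^{n-1}s^{1-2/n})$. Equations~(\ref{eq:generator}) and (\ref{eq:shell}) give
\[
\Big|\int g'\,d\rho_s\Big|\leqslant C\big(s^{2/n-1}+\eta^{n-1}\big)\sup|g| ,
\]
with $C$ independent of $\eta$. On the interval $|z|<\eta s^{2/n}$, the measure $\rho_s$ therefore has a density of total variation at most $C(s^{2/n-1}+\eta^{n-1})$. The mean of this density over the interval is $(2\eta)^{-1}\int_{|X|<\eta}\psi(W)\,d\mu_s$. Letting $s\to\infty$ by Eq.~(\ref{eq:vague}), and then $\eta\to0$, proves Eq.~(\ref{eq:local}).

\emph{The case $\beta<1$.} Take $s=\sqrt R$, so that $r>R$ means $2V(x)<W^2$. By Eq.~(\ref{eq:local}), $s^\beta$ times the law of $(x,W)$ converges vaguely, on $W\ne0$, to $Q|W|^{-1-\beta}dx\,dW$. Hence
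\[
R^{\beta/2}\,\Prob\big(r>R,\ \delta\leqslant|W|\leqslant1/\delta\big)\to
Q\int dx\int_{\delta\leqslant|W|\leqslant1/\delta}\frac{\mathbf 1\{W^2>2V(x)\}}{|W|^{1+\beta}}\,dW .
\]
Sum Eq.~(\ref{eq:large}) over dyadic scales and use Eq.~(\ref{eq:small}). The range $|W|<\delta$ adds at most $C\delta^{1-\beta}+o(1)$ to the left side, and the range $|W|>1/\delta$ adds at most $C\delta^\alpha$. Letting $\delta\to0$ and integrating over $W$ gives the last line of Eq.~(\ref{eq:three}).

\emph{The case $\beta=1$.} Choose an even $\psi\geqslant0$, supported in $1<|W|<2$, with $\int_0^\infty\psi(W)\,dW/W=1$. Then
\[
\sqrt R\,\Prob(r>R)=\int_0^\infty\sqrt R\,\langle\psi(v/s)\mathbf 1\{r>R\}\rangle\,\frac{ds}{s}.
\]
For fixed $M>1$, Eqs.~(\ref{eq:large}) and (\ref{eq:small}) show that the ranges $s<M$ and $s>\sqrt R/M$ contribute $O(1)$ as $R\to\infty$. In the remaining range, $r>R$ means that $x$ lies in an interval with endpoints $\pm[1+o(1)]|W|s/\sqrt R$. Here and in the next formula, $o(1)$ vanishes as $M\to\infty$, uniformly in $s$ and $R$. Split $\psi$ into finitely many smooth pieces, on each of which $|W|$ is nearly constant. Applying Eq.~(\ref{eq:local}) to each piece, and then refining the splitting, gives
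\[
\sqrt R\,\langle\psi(v/s)\mathbf 1\{r>R\}\rangle=Q\int\frac{\psi(W)}{W^2}\,2|W|\,dW+o(1)=4Q+o(1).
\]
The integral of $ds/s$ over this range is $\frac12\ln R-2\ln M$. Divide by $\ln R$, let $R\to\infty$, and then let $M\to\infty$. This gives the middle line of Eq.~(\ref{eq:three}).

\section{Harmonic oscillator\label{app:harmonic}}

In the stationary state, $x(0)+yv(0)=\int_{-\infty}^0[G(-t)+y\dot G(-t)]\,dL(t)$. This variable is symmetric stable with scale $\sigma F(y)^{1/\alpha}$ \cite{sokolov2011}. The function $F$ is continuous and positive. The logarithmic potential of $\xi=x/v$ is therefore
\begin{equation}
\Psi(y)=\langle\ln|\xi+y|\rangle=\alpha^{-1}\ln F(y)+\mathrm{const}.
\end{equation}
It is continuous and grows logarithmically at infinity.

Continue $G$ to negative times as a solution of its differential equation, and put $k=\dot G+\gamma G$. Then $G(t+t')=k(t)G(t')+G(t)\dot G(t')$, since both sides solve the same initial value problem in $t'$. For small $|t|$ this yields
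\[
k(t)^\alpha F\big(G(t)/k(t)\big)=F(0)-\int_0^t|G(t')|^\alpha dt' .
\]
The map $t\mapsto G(t)/k(t)$ is analytic and has derivative one at $t=0$. Hence $\Psi$ has a H\"older continuous derivative near zero.

The half-Laplacian satisfies $(-\partial_y^2)^{1/2}\ln|y|=-\pi\delta(y)$. Applying it to $\Psi$ shows that, near zero, $\xi$ has the density
\[
p_\xi(-z)=\frac1{\pi^2}\int_0^\infty\big[\Psi(z+y)+\Psi(z-y)-2\Psi(z)\big]\frac{dy}{y^2}.
\]
By the regularity just established, the integral converges and is continuous in $z$. Since $r=\xi^{-2}$,
\[
r^{3/2}p(r)=\tfrac12\big[p_\xi(r^{-1/2})+p_\xi(-r^{-1/2})\big]\to p_\xi(0).
\]
Comparison with Eq.~(\ref{eq:main}) gives $p_\xi(0)=\nu>0$, which proves Eq.~(\ref{eq:harmonic}).

\end{document}
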